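# Central limit theorems under the Frequent Hypercyclicity Criterion alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart proved a central limit theorem for certain entire observables of a Banach space operator satisfying the Frequent Hypercyclicity Criterion with rate $n^{-\alpha}$, $\alpha>1$. We show that no rate is needed, on any separable Fréchet space, and we obtain the invariance principle. When a rate $n^{-\alpha}$ is available, correlations of Lipschitz observables decay like $n^{-\alpha}$ for every $\alpha>0$. Finitely many derivatives suffice for the invariance principle if there is any polynomial rate, or if the space has finite cotype. Lower bounds valid for every invariant measure of full support show that the decay rate is optimal, and that the exact threshold for $C^r$ observables of weighted shifts on $\ell^p$ is $p\le 2r$.

## 1. Introduction

Let $T$ be a continuous linear operator on a separable Banach or Fréchet space $X$. Complex spaces are regarded as real ones. An *orbit* is a sequence $(u_k)_{k\in\mathbb Z}$ with $Tu_k=u_{k+1}$. Our standing hypothesis is:

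> **(H)** There is a countable family $\mathcal O$ of orbits, whose terms span a dense subspace of $X$, such that $\sum_k u_k$ converges unconditionally for each orbit in $\mathcal O$.

The Frequent Hypercyclicity Criterion implies (H). So do conditions (i), (ii), (iii), (v) of Bayart's main theorem [3, Theorem 2.2 of the arXiv version]. Indeed, take $u_k=T^kx$ for $k\ge0$ and use the given right inverses for $k<0$. In the complex case, add the orbits $(\sqrt{-1}\,u_k)$.

### Previous results

Murillo-Arcila and Peris [16] showed that the criterion yields a strongly mixing invariant measure of full support. Agneessens [2] obtained such a measure as the law of a random series. For Gaussian measures see [4, 5].

To my knowledge, the best central limit theorem (CLT) in this setting is still Bayart's [3]. Consider power series
$$f(x)=\sum_{d\ge0}Q_d(x,\dots,x),\tag{1}$$
where $Q_d$ is a bounded symmetric $d$-linear form. For $\omega(d)\to\infty$, Bayart's class $E_\omega$ is defined by $\sup_d d!\,\|Q_d\|\,\omega(d)^d<\infty$. He assumes that $X$ is a Banach space, that a quantitative form of unconditionality holds (his condition (iv)), and that $\|u_k\|=O(|k|^{-\alpha})$ with $\alpha>1/2$. For a measure depending on $\omega$, and observables in $E_\omega$, he proves:

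- correlations are $O(n^{1-2\alpha})$ if $\alpha<1$, $O(n^{-1}\log n)$ if $\alpha=1$, and $O(n^{-\alpha})$ if $\alpha>1$;
- the CLT holds if $\alpha>1$.

For polynomials he removes (iv), but not the rate. For linear forms he also covers parabolic composition operators and further weighted shifts. He asks whether these last results extend to polynomials, whether his theorem extends to Fréchet spaces, and what happens for Gaussian measures.

Devinck [11] obtained correlation rates for classes of smooth functions on Hilbert spaces, assuming a Hölder eigenvector field. Mau and Privault [15] obtained mixing rates for weighted shifts under infinitely divisible measures, for combinations of exponentials of linear forms.

### New results

We use two classes of real functions on a Banach space.

- For $\kappa(d)\ge1$ with $\kappa(d)\to\infty$, let $A_\kappa$ consist of the series (1) with $\sup_d\|Q_d\|\kappa(d)^d<\infty$. There is no factor $d!$, so every series with $\|Q_d\|^{1/d}\to0$ lies in some $A_\kappa$.
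- For an integer $r\ge1$, let $\mathrm{Lip}^r$ consist of the $C^{r-1}$ functions such that, for some $C$,
$$\|D^{r-1}f(x)-D^{r-1}f(y)\|\le Ce^{C\max(\|x\|,\|y\|)}\|x-y\|.$$

The class $\mathrm{Lip}^r$ contains every $E_\omega$. It also contains the space $C_b^r$ of $C^r$ functions with bounded derivatives of orders $0,\dots,r$. The class $\mathrm{Lip}^1$ contains all Lipschitz functions.

If $X$ is a Fréchet space, fix increasing seminorms $\|\cdot\|_{(l)}$ defining its topology, with associated Banach spaces $Y_l$. A class of functions on $X$ means the union over $l$ of the pull-backs of that class from $Y_l$. Hypotheses on norms or cotype are required for every $l$.

Given an invariant probability measure $\mu$, put $S_nf=\sum_{j=0}^{n-1}(f\circ T^j-\int f\,d\mu)$. We say that $f$ satisfies the **invariance principle** if:

- $\|S_nf\|_p=O(\sqrt n)$ for every $p<\infty$;
- $\sigma_f^2=\lim_n\|S_nf\|_2^2/n$ exists;
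- the polygonal line through the points $(k/n,S_kf/\sqrt n)$ converges in law in $C[0,1]$ to $\sigma_f$ times Brownian motion.

This implies the CLT with convergence of all moments. As in [3], $\sigma_f=0$ is allowed.

**Theorem 1.** *Assume (H) and fix $\kappa$. There is a $T$-invariant, strongly mixing Borel probability measure $\mu$ of full support with the following properties.*

**(a)** *Every $f\in A_\kappa$ satisfies the invariance principle. So does every $f\in E_\omega$, for every $\omega$.*

**(b)** *If $\alpha>0$ and $\|u_k\|=O(|k|^{-\alpha})$ for each orbit in $\mathcal O$, then*
$$\operatorname{Cov}(f\circ T^n,g)=O(n^{-\alpha})\qquad\text{for all }f,g\in\mathrm{Lip}^1.$$

**(c)** *Every $f\in\mathrm{Lip}^r$ satisfies the invariance principle under either of the following conditions.*

- $(R_r)$: *for each orbit in $\mathcal O$, $\sum_k\|u_k\|^{(r+1)/2}<\infty$.*
- $(G_r)$: *for each orbit in $\mathcal O$ there is a positive $v\in\ell^{2r}(\mathbb Z)$ such that $\|\sum t_ku_k\|\le(\sum|v_kt_k|^{2r})^{1/(2r)}$ for all finitely supported $t$.*

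*Condition $(G_r)$ is automatic if $X$ has cotype $2$, or cotype $q<2r$.*

**(d)** *If $X$ has finite cotype and $\kappa(d)/\sqrt d\to\infty$, then $\mu$ can be chosen Gaussian.*

For the lower bounds, let $B_w(x_n)_{n\ge0}=(w_{n+1}x_{n+1})_{n\ge0}$ be a shift with bounded positive weights on $X=\ell^p$ or $c_0$. Put $\pi_0=1$ and $\pi_n=(w_1\cdots w_n)^{-1}$. If $(\pi_n)\in X$, then (H) holds, using the orbit with $u_{-n}=\pi_ne_n$ for $n\ge0$ and $u_k=0$ for $k>0$.

**Theorem 2.** *Let $\mu$ be any $B_w$-invariant Borel probability measure of full support. In (a) and (b), let $\pi_n=(n+1)^{-\alpha}$ with $\alpha>0$, and let $X=c_0$, or $X=\ell^p$ with $p\alpha>1$.*

**(a)** *If $X^*\subset L^2(\mu)$ and $0<\varepsilon_n=o(n^{-\alpha})$, there are $f,g\in X^*$ such that $\operatorname{Cov}(f\circ B_w^n,g)$ is not $O(\varepsilon_n)$.*

**(b)** *If $2r\alpha<1$, there is $f\in C_b^r$ such that $(S_nf/\sqrt n)$ is not tight.*

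**(c)** *If $X=c_0$ and $\pi_n=1/\log(n+e)$, there is $f\in C_b^\infty=\bigcap_rC_b^r$ such that $(S_nf/\sqrt n)$ is not tight.*

**Corollary 3.**

1. *If (H) holds on a Banach space of cotype 2, such as a Hilbert space, there is a strongly mixing Gaussian measure of full support for which all Lipschitz functions and all polynomials satisfy the invariance principle.*
2. *This applies to composition by a parabolic automorphism on $H^2(\mathbb D)$, and the correlations of these observables are then $O(1/n)$.*
3. *Fix $1\le p<\infty$ and an integer $r\ge1$. The following holds if and only if $p\le2r$: every $B_w$ on $\ell^p$ with $\sum\pi_n^p<\infty$ has an invariant probability measure of full support for which all $f\in C_b^r$ satisfy the CLT.*

These results answer Bayart's questions on polynomials and on Fréchet spaces. Theorem 1(d) gives a partial answer to his Gaussian question.

One gap remains. If only a rate $|k|^{-\alpha}$ is assumed, then $r>2/\alpha-1$ derivatives suffice and $r<1/(2\alpha)$ do not. I do not determine the exact threshold in that situation.

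## 2. Tools from the literature

We write $\|\cdot\|_p$ for $L^p$ norms and $|\cdot|_q$ for $\ell^q$ norms of arrays. Call a probability measure on $\mathbb R$ *strongly log-concave* if its density is $e^{-t^2/2}$ times a log-concave function.

**(T1)** Such a measure is the image of the standard Gaussian law under a nondecreasing 1-Lipschitz map $\psi$ [9].

Let $\xi=(\psi(\gamma_a))_a$, where $\gamma$ is a finite-dimensional standard Gaussian vector. Gaussian concentration gives, for every $L$-Lipschitz function $H$,
$$\mathbb E e^{c(H(\xi)-\mathbb EH(\xi))}\le e^{c^2L^2/2}\qquad(c\in\mathbb R).\tag{2}$$

Suppose the density is smooth and positive, and let $H,K$ be locally Lipschitz with gradients of at most exponential growth. The Maurey–Pisier inequality [17, Theorem 2.2] and $0\le\psi'\le1$ give, for $p\ge2$,
$$\|H-\mathbb EH\|_p\le C_p\big\||\nabla H|_2\big\|_p.\tag{3}$$
Here $H$ may take values in a Euclidean space, and $C_p$ is independent of both dimensions. Similarly, the Gaussian covariance identity [7] gives
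$$|\operatorname{Cov}(H,K)|\le\int_0^1\mathbb E\sum_a|\partial_aH(\xi)|\,|\partial_aK(\xi^t)|\,dt,\tag{4}$$
where $\xi^t_a=\psi(t\gamma_a+\sqrt{1-t^2}\,\gamma_a')$ and $\gamma'$ is an independent copy of $\gamma$. Note that $\xi^t$ has the same law as $\xi$.

**(T2)** For every log-concave probability measure on $\mathbb R^N$, every polynomial $P$ of degree at most $d$, and $p\ge1$, we have $\|P\|_p\le(Cp)^d\|P\|_1$, with $C$ absolute [10]; see also [6].

**(T3)** For a finitely supported array $b(a_1,\dots,a_d)$, let $\|b\|_E$ be its norm as a $d$-linear form on the sequence space $E$. The mixed Littlewood inequality [8] and the multilinear Hardy–Littlewood inequality [18] state, respectively,
$$\sum_{a_1}\Big(\sum_{a_2,\dots,a_d}|b(a_1,\dots,a_d)|^2\Big)^{1/2}\le C_d\|b\|_{c_0},\qquad |b|_2\le C_d\|b\|_{\ell^{2d}}.$$

**(T4)** If $Y$ has cotype 2, every operator $c_0\to Y$ is 2-summing. If $Y$ has cotype $q$, every such operator is $q'$-summing for all $q'>q$. In spaces of finite cotype, Gaussian averages are bounded by a constant times Rademacher averages. See [12, Chapters 11 and 12].

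**(T5)** (Localization [14].) Let $\varphi_1,\varphi_2$ be continuous integrable functions on $\mathbb R^N$ with positive integrals. There are $x,y\in\mathbb R^N$ and an affine $\ell:[0,1]\to[0,\infty)$ such that
$$\int_0^1\ell(t)^{N-1}\varphi_i((1-t)x+ty)\,dt>0\qquad(i=1,2).$$

## 3. The measure

As in [2], $\mu$ is the law of a random series along the orbits. We choose strongly log-concave coefficients so that the preceding inequalities apply.

Replace $\kappa(d)$ by $\min(\kappa(d),(d+1)^{3/4})$. This enlarges $A_\kappa$, preserves the hypothesis of (d), and ensures that $E_\omega\subset A_\kappa$ for every $\omega$.

### Normalization

Enumerate the orbits as $(u_{i,k})_k$, $i\ge1$, adding zero orbits if necessary. Put
$$I=\{(i,k):i\ge1,\ k\in\mathbb Z\},\qquad I_m=\{(i,k)\in I:i\le m,\ |k|\le m\},$$
and write $(i,k)+j=(i,k+j)$.

For each seminorm, consider the following homogeneous quantities attached to an orbit:
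$$\sup_{|t|_\infty\le1}\Big\|\sum t_ku_k\Big\|,\qquad \sup_k(1+|k|)^\alpha\|u_k\|,\qquad \Big(\sum_k\|u_k\|^{\frac{r+1}2}\Big)^{\frac2{r+1}},\qquad \inf|v|_{2r}.$$
The infimum is over the sequences $v$ in $(G_r)$. The first quantity is finite by unconditional convergence. Retain the others for those $\alpha$ and $r$ for which the corresponding hypothesis holds. A countable cofinal set of the admissible $\alpha$ suffices.

List these countably many quantities. Multiply the $i$th orbit by a positive constant so that the first $i$ quantities are less than $4^{-i}$. Then $(u_a)_{a\in I}$ is unconditionally summable. For each Banach space $Y=Y_l$,
$$M:=\sup_{\|y^*\|\le1}\sum_a|y^*(u_a)|<\infty,\qquad M_m:=\sup_{\|y^*\|\le1}\sum_{a\notin I_m}|y^*(u_a)|\to0.\tag{5}$$
The hypothesis of (b), $(R_r)$ and $(G_r)$ now give, respectively,
$$\|u_{i,k}\|\le C(1+|k|)^{-\alpha},\qquad \sum_a\|u_a\|^{\frac{r+1}2}<\infty,\qquad \Big\|\sum_at_au_a\Big\|\le|(v_at_a)_a|_{2r},\tag{6}$$
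with a positive $v\in\ell^{2r}(I)$. For the last statement take $v_{i,k}=2^iv_k^{(i)}$, where $v^{(i)}$ works for the $i$th orbit and has norm $O(4^{-i})$.

### The coefficients

Choose $m_1<m_2<\cdots$ such that $\|\sum_{a\notin I_{m_l}}t_au_a\|_{(l)}\le4^{-l}|t|_\infty$. Set $\lambda_a=1$ on $I_{m_1}$ and $\lambda_a=2^l$ on $I_{m_{l+1}}\setminus I_{m_l}$. Then $(\lambda_au_a)$ is still unconditionally summable.

The function
$$h(t)=\#\{a:\lambda_a\le t\}\cdot\sup_{d\ge1}\big(t/\sqrt{\kappa(d)}\big)^d\qquad(t\ge0)$$
is finite and nondecreasing. Choose a smooth even convex function $\Psi$ with $\Psi(t)\ge\log(1+h(|t|))$. Let $(\xi_a)_{a\in I}$ be the coordinates on $\Omega=\mathbb R^I$, independent with density proportional to $e^{-t^2/2-\Psi(t)}$. Then $\mathbb Eh(|\xi_a|)<\infty$.

For $Z=\sup_a|\xi_a|/\lambda_a$ we obtain
$$\mathbb EZ^d\le1+\sum_a\mathbb E\big[|\xi_a|^d1_{\{|\xi_a|>\lambda_a\}}\big]\le1+C\kappa(d)^{d/2}.$$
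Consequently
$$G=\sum_a\xi_au_a$$
converges unconditionally, almost surely and in $L^1$ for each seminorm, and $\|G\|\le CZ$. In particular,
$$(\mathbb E\|G\|^d)^{1/d}=o(\kappa(d)).\tag{7}$$

In case (d), take the $\xi_a$ standard Gaussian instead. By (T4) and (5), the series again converges unconditionally in $L^1$ for each seminorm.

In both cases let $\mathcal F_m=\sigma(\xi_a:a\in I_m)$ and
$$G^m=\sum_{a\in I_m}\xi_au_a=\mathbb E(G\mid\mathcal F_m).$$
The function $\|G^m\|$ is $M$-Lipschitz in $\xi$, so (2) gives
$$\mathbb Ee^{c\|G^m\|}\le e^{c\,\mathbb E\|G\|+c^2M^2/2}\qquad(c>0).\tag{8}$$
By Fatou's lemma the same bound holds for $G$. Thus $G^m\to G$ almost surely and in every $L^p$. Also $(\mathbb E\|G\|^d)^{1/d}=O(\sqrt d)$, which proves (7) in case (d).

Let $\mu$ be the law of $G$, and let $(\tau\xi)_a=\xi_{a-1}$. Then $TG=G\circ\tau$ almost surely. Hence $(T,\mu)$ is a factor of a Bernoulli shift, so $\mu$ is invariant and strongly mixing.

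To check full support, fix $y\in\operatorname{span}(u_a)$, a seminorm, and $\varepsilon>0$. For large $m$, the events $\{\|G^m-y\|<\varepsilon\}$ and $\{\|G-G^m\|<\varepsilon\}$ have positive probability, and they are independent.

It remains to prove (a)–(c) for this measure, and (d) will then follow. Any two observables factor through a common $Y=Y_l$. From now on we work in that Banach space, with $F=f(G)$ and the shift $\tau$.

## 4. Reduction to local functions

A function on $\Omega$ is *local* if it depends on finitely many coordinates. Put
$$S_nH=\sum_{j=0}^{n-1}(H\circ\tau^j-\mathbb EH),\qquad [H]_p=\sup_{n\ge1}n^{-1/2}\|S_nH\|_p.$$
Let $\mathcal K$ be the vector space of those $F\in L^2$ with $[F]_p<\infty$ for all $p<\infty$ that can be approximated in the seminorm $[\cdot]_2$ by local $L^2$ functions.

**Lemma 4.**

1. *Every $F\in\mathcal K$ satisfies the invariance principle.*
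2. *Suppose local functions $F_m$ converge to $F$ in $L^2$, are bounded for each $[\cdot]_p$, and are Cauchy for $[\cdot]_2$. Then $F\in\mathcal K$.*
3. *If $F=\sum_dF_d$ in $L^1$, with $F_d\in\mathcal K$ and $\sum_d[F_d]_p<\infty$ for every $p$, then $F\in\mathcal K$.*

*Proof.* Part 2 follows from Fatou's lemma and part 3 from the triangle inequality.

For part 1, let $H\in L^2$ be local. The sequence $(H\circ\tau^j)$ is stationary and finitely dependent. Hence $\sigma_H$ exists, and the finite-dimensional distributions of its normalized partial sums converge to those of $\sigma_H$ times Brownian motion [13]. Since $n^{-1/2}\|S_kF-S_kH\|_2\le[F-H]_2$ for $k\le n$, both assertions pass to $F$. Finally, $\mathbb E|S_kF-S_lF|^4\le[F]_4^4|k-l|^2$, so Kolmogorov's criterion gives tightness. ∎

For $\mathbf a=(a_1,\dots,a_d)$, write $\mathbf a+j=(a_1+j,\dots,a_d+j)$ and $\partial_{\mathbf a}=\partial_{a_1}\cdots\partial_{a_d}$. Sums over $j<n$ start at $j=0$. We will use
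$$\partial_{\mathbf a}S_nH=\sum_{j<n}(\partial_{\mathbf a+j}H)\circ\tau^j\tag{9}$$
and, for nonnegative $\beta\in\ell^1(I)$ and $q\ge1$,
$$\sum_a\Big(\sum_{j<n}\beta_{a+j}\Big)^q\le n|\beta|_1^q.\tag{10}$$
Indeed, each inner sum is at most $|\beta|_1$, and their total is $n|\beta|_1$.

## 5. Entire observables: proof of Theorem 1(a)

Unconditionality makes the partial derivatives of a polynomial summable in $L^1$. Log-concavity upgrades this to summability in $L^p$, a condition analogous to Wu's physical dependence condition [19].

Let $H$ be a polynomial of degree at most $d$ in finitely many $\xi_a$, with $d\ge1$, and let $p\ge2$. Put $\beta_a=\|\partial_aH\|_p$. By (3), Minkowski's inequality, (9) and (10),
$$\|S_nH\|_p^2\le C_p^2\sum_a\|\partial_aS_nH\|_p^2\le C_p^2\,n|\beta|_1^2.$$
By (T2), $\beta_a\le(Cp)^d\,\mathbb E|\partial_aH|$. Therefore, with $K_p$ depending only on $p$,
$$[H]_p\le K_p^d\,\mathbb E|\nabla H|_1.\tag{11}$$

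Let $P_d(x)=Q_d(x,\dots,x)$ and $H_m=P_d(G^m)$. Then $\partial_aH_m=1_{\{a\in I_m\}}DP_d(G^m)u_a$. By (5) and Jensen's inequality,
$$\mathbb E|\nabla H_m|_1\le M\,\mathbb E\|DP_d(G^m)\|\le Md\,\|Q_d\|\,\mathbb E\|G\|^{d-1}.$$
For $m'>m$,
$$|\nabla(H_{m'}-H_m)|_1\le M\|DP_d(G^{m'})-DP_d(G^m)\|+M_m\|DP_d(G^{m'})\|.$$
The right side tends to zero in $L^1$ as $m,m'\to\infty$. By (11) and Lemma 4(2), $P_d(G)\in\mathcal K$, and
$$[P_d(G)]_p\le K_p^dMd\,\|Q_d\|\,(1+\mathbb E\|G\|^d).$$

If $f\in A_\kappa$, then $\|Q_d\|\le C\kappa(d)^{-d}$. By (7), these bounds are summable in $d$, and so are the numbers $\mathbb E|P_d(G)|$. Lemma 4(3) gives $f(G)\in\mathcal K$. ∎

**Remark.** The limit is nondegenerate for $f=(x^*)^2$ whenever $0\ne x^*\in X^*$. Put $b_a=x^*(u_a)$. The centered diagonal part of $(\sum b_a\xi_a)^2$ is orthogonal to all shifts of its off-diagonal part. Hence
$$\sigma_f^2\ge\operatorname{Var}(\xi_a^2)\sum_i\Big(\sum_kb_{i,k}^2\Big)^2>0.$$

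## 6. Observables of finite smoothness

### 6.1. Local approximants

Let $f\in\mathrm{Lip}^r$ and $F=f(G)$. Put
$$f_m(y)=\mathbb Ef(y+G-G^m),\qquad F_m=f_m(G^m)=\mathbb E(F\mid\mathcal F_m).$$
Then $F_m\to F$ in every $L^p$. The exponential moments of $\|G-G^m\|$ are bounded uniformly in $m$, by (8). Differentiating under the expectation, we find $B$ independent of $m$ such that
$$\|D^df_m(y)-D^df_m(z)\|\le Be^{B\max(\|y\|,\|z\|)}\|y-z\|\qquad(0\le d<r).\tag{12}$$

Set $W_m=Be^{B\|G^m\|}$, so that $\sup_m\|W_m\|_p<\infty$ for every $p$. By Rademacher's theorem, $F_m$ has derivatives of order $r$ almost everywhere. For $1\le d\le r$, (12) gives, almost everywhere and for all $h^1,\dots,h^d$,
$$\Big|\sum_{\mathbf a}\partial_{\mathbf a}F_m\,h^1_{a_1}\cdots h^d_{a_d}\Big|\le W_m\prod_{l=1}^d\Big\|\sum_{a\in I_m}h^l_au_a\Big\|.\tag{13}$$
In particular,
$$|\partial_aF_m|\le W_m\|u_a\|,\qquad |\nabla F_m|_1\le MW_m.\tag{14}$$
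For $m<m'$, the function $F_m$ is obtained from $F_{m'}$ by integrating out coordinates. Thus
$$\partial_{\mathbf a}F_m=1_{\{\mathbf a\in I_m^d\}}\,\mathbb E(\partial_{\mathbf a}F_{m'}\mid\mathcal F_m).\tag{15}$$

**Lemma 5.** *Let $\mathcal B$ be $\ell^1(I^d)$ or a weighted $\ell^2(I^d)$ space, with $d\le r$, and let $2\le p<\infty$. If $(\nabla^dF_m)$ is bounded in $L^p(\Omega;\mathcal B)$, then it converges there.*

*Proof.* By (15), each coordinate $(\partial_{\mathbf a}F_m)_m$ is eventually an $L^p$-bounded martingale. Let $\Gamma_{\mathbf a}$ be its limit. Fatou's lemma gives $\Gamma\in L^p(\Omega;\mathcal B)$. Moreover $\nabla^dF_m=1_{I_m^d}\mathbb E(\Gamma\mid\mathcal F_m)$. The conditional expectations and the coordinate truncations are contractions of $L^p(\Omega;\mathcal B)$ that converge strongly to the identity. ∎

### 6.2. Proof of Theorem 1(b)

Let $F_m',W_m'$ be the corresponding objects for $g$. By (4),
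$$|\operatorname{Cov}(F_m\circ\tau^n,F'_m)|\le\int_0^1\mathbb E\sum_a|\partial_{a+n}F_m(\tau^n\xi)|\,|\partial_aF'_m(\xi^t)|\,dt.$$
For $a=(i,k)$, either $|k|\ge n/2$ or $|k+n|\ge n/2$. Bound the factor with the large index by the first inequality in (14) and by (6). Sum the other factor by the second inequality in (14). The sum over $a$ is then at most
$$2CM(1+n/2)^{-\alpha}\,W_m(\tau^n\xi)\,W'_m(\xi^t).$$
By Cauchy–Schwarz, the covariance is $O(n^{-\alpha})$ uniformly in $m$. Let $m\to\infty$. ∎

### 6.3. Proof of Theorem 1(c) under $(G_r)$

Let $H$ be $F_m$ or $F_{m'}-F_m$, and let $p\ge2$. Iterating (3), as is done in higher-order concentration theory [1], gives
$$\|S_nH\|_p\le C_{p,r}\Big(\sum_{d=1}^{r-1}|\mathbb E\nabla^dS_nH|_2+\big\||\nabla^rS_nH|_2\big\|_p\Big).$$

For a term with $d<r$, put $b=\mathbb E\nabla^dH$ and $\beta_a=|b(a,\cdot,\dots,\cdot)|_2$. By (9), Minkowski's inequality, (10) and the first inequality of (T3),
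$$|\mathbb E\nabla^dS_nH|_2^2\le\sum_a\Big(\sum_{j<n}\beta_{a+j}\Big)^2\le C_d^2\,n\,\|b\|_{c_0}^2.$$

For the last term, put
$$v_{\mathbf a}=v_{a_1}\cdots v_{a_r},\qquad N(H)=\big|(\partial_{\mathbf a}H/v_{\mathbf a})_{\mathbf a\in I^r}\big|_2.$$
Hölder's inequality gives $\sum_{j\in\mathbb Z}v_{\mathbf a+j}^2\le|v|_{2r}^{2r}$. Applying Cauchy–Schwarz in (9) and summing over $\mathbf a$, we obtain
$$|\nabla^rS_nH|_2^2\le|v|_{2r}^{2r}\sum_{j<n}N(H)^2\circ\tau^j.$$
Taking $L^{p/2}$ norms and combining the estimates yields
$$[H]_p\le C\Big(\sum_{d=1}^{r-1}\|\mathbb E\nabla^dH\|_{c_0}+\|N(H)\|_p\Big).\tag{16}$$

By (13) and (6), the array $(\partial_{\mathbf a}F_m/v_{\mathbf a})$ has norm at most $W_m$ as an $r$-linear form on $\ell^{2r}$. The second inequality of (T3) gives $N(F_m)\le C_rW_m$. Also, (13) and (5) give $\|\mathbb E\nabla^dF_m\|_{c_0}\le M^d\,\mathbb EW_m$. Thus $\sup_m[F_m]_p<\infty$.

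Lemma 5 gives $\|N(F_{m'}-F_m)\|_2\to0$. By (15), $\mathbb E\nabla^dF_m$ is the restriction of $\mathbb E\nabla^dF_{m'}$ to $I_m^d$. Truncating one argument at a time in (13), we get
$$\|\mathbb E\nabla^d(F_{m'}-F_m)\|_{c_0}\le dM^{d-1}M_m\,\mathbb EW_{m'}\to0.$$
By (16), $(F_m)$ is Cauchy for $[\cdot]_2$, and Lemma 4 applies.

It remains to show that the cotype assumptions imply $(G_r)$. An orbit in $\mathcal O$ defines an operator $J:c_0(\mathbb Z)\to Y$ by $Je_k=u_k$. It is $2r$-summing by (T4). Pietsch's domination theorem [12, Chapter 2] gives a finite measure $\rho$ on the unit ball of $\ell^1$ with
$$\|Jt\|^{2r}\le\int|\langle t,z\rangle|^{2r}\,d\rho(z)\le\sum_k|t_k|^{2r}\int|z_k|\,d\rho(z).$$
The second step is Jensen's inequality. Take $v_k^{2r}=2^{-|k|}+\int|z_k|\,d\rho$. ∎

### 6.4. Proof of Theorem 1(c) under $(R_r)$

We need a version of (T2) for functions that are nearly polynomial on each line. The proof adapts the localization method used for polynomials in [6, 10].

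**Lemma 6.** *Equip $\mathbb R^N$ with the law of $N$ of the variables $\xi_a$, and let $d\ge1$, $p\ge1$. Let $V\ge0$ satisfy $V(x)\le e^{L|x-y|_2}V(y)$ for all $x,y$. Let $g\in L^p$ be continuous. Suppose that, on each line parametrized at unit speed, $g$ is $C^{d-1}$, $g^{(d-1)}$ is locally Lipschitz, and $|g^{(d)}|\le V$ almost everywhere. Then*
$$\|g\|_p^p\le C_0\big(\|g\|_1^p+\|V\|_p^p\big),$$
*where $C_0$ depends only on $d,p,L$.*

*Proof.* First let $\eta$ be a strongly log-concave probability measure on a line, with the origin of the parameter $t$ at its barycenter. By (2), $\int e^{ct}\,d\eta\le e^{c^2/2}$ for all $c$. In particular $\int|t|\,d\eta\le1$.

Let $P$ be the Taylor polynomial of $g$ at $0$ of degree $d-1$. Then
$$|g(t)-P(t)|\le V(0)|t|^de^{L|t|},$$
so $\|g-P\|_{L^p(\eta)}\le CV(0)$. By Jensen's inequality,
$$\int V\,d\eta\ge V(0)\int e^{-L|t|}\,d\eta\ge e^{-L}V(0).$$
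Applying (T2) to $P$, we conclude that
$$\int|g|^p\,d\eta\le C_0\Big[\Big(\int|g|\,d\eta\Big)^p+\int V^p\,d\eta\Big].\tag{17}$$
With $C_0\ge1$, this also holds for Dirac masses.

Suppose the lemma fails with this $C_0$. Choose $c>\|g\|_1$ such that $\|g\|_p^p>C_0(c^p+\|V\|_p^p)$. Let $\varrho$ be the density on $\mathbb R^N$, and apply (T5) to
$$(c-|g|)\varrho\qquad\text{and}\qquad(|g|^p-C_0c^p-C_0V^p)\varrho.$$
We obtain a probability measure $\eta$ that is either a Dirac mass or has density proportional to $\ell^{N-1}\varrho$ on a segment. In the latter case it is strongly log-concave in arc length. It satisfies
$$\int|g|\,d\eta<c,\qquad \int|g|^p\,d\eta>C_0\Big(c^p+\int V^p\,d\eta\Big),$$
which contradicts (17). ∎

Put $s=(r+1)/2$ and fix $p>\max(2,s)$. The constants below are independent of $m,n,a$. Define
$$g_a=\partial_aS_nF_m,\qquad V_a=\Big(\sum_{j<n}(W_m\circ\tau^j)^s\|u_{a+j}\|^s\Big)^{1/s}.$$
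We claim that
$$\|g_a\|_p^p\le C\big(\|g_a\|_1^p+\|V_a\|_p^p\big).\tag{18}$$
If $r=1$, then $|g_a|\le V_a$ by (14). So suppose $r\ge2$. Then
$$g_a=\sum_{j<n}1_{\{a+j\in I_m\}}\,Df_m(G^m\circ\tau^j)\,u_{a+j}.$$

Along a line with direction $h$, $|h|_2=1$, the vector $G^m\circ\tau^j$ has velocity $y_j=\sum_{b\in I_m}h_{b-j}u_b$. Test against a functional of norm one and use Cauchy–Schwarz and (5). This gives
$$\|y_j\|^2\le M\sum_bh_b^2\|u_{b+j}\|.$$
Jensen's inequality for the weights $h_b^2$ now yields
$$\sum_j\|y_j\|^{2s}\le M^s\sum_b\|u_b\|^s<\infty.$$
The exponent $s'$ conjugate to $s$ satisfies $(r-1)s'=2s$. By (12) and Hölder's inequality, almost everywhere on the line,
$$|g_a^{(r-1)}|\le\sum_{j<n}(W_m\circ\tau^j)\,\|u_{a+j}\|\,\|y_j\|^{r-1}\le CV_a.$$
Since $\|y_j\|\le M$, we also have $V_a(x)\le e^{BM|x-y|_2}V_a(y)$. Lemma 6, with $d=r-1$, proves (18).

Next we sum (18) over $a$. By (9), (10) and (14),
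$$\sum_a\|g_a\|_1^p\le n(M\,\mathbb EW_m)^p.$$
By Minkowski's inequality, $\|V_a\|_p^s\le\|W_m\|_p^s\sum_{j<n}\|u_{a+j}\|^s$. Hence (10), with $q=p/s$, gives $\sum_a\|V_a\|_p^p\le Cn$.

Consequently, for $H=F_m$ or $H=F_{m'}-F_m$,
$$\big\||\nabla S_nH|_p\big\|_p\le Cn^{1/p}.$$
Directly from (9),
$$\big\||\nabla S_nH|_1\big\|_p\le n\big\||\nabla H|_1\big\|_p.$$
Choose $\theta\in(0,1)$ with $\theta+(1-\theta)/p=1/2$. Using (3), the inequality $|z|_2\le|z|_1^\theta|z|_p^{1-\theta}$, and Hölder's inequality on $\Omega$, we obtain
$$[H]_p\le C\big\||\nabla H|_1\big\|_p^\theta.$$
By (14) and Lemma 5, $(\nabla F_m)$ is bounded and Cauchy in $L^p(\Omega;\ell^1)$. Lemma 4 applies, and the proof of Theorem 1 is complete. ∎

## 7. Lower bounds: proof of Theorem 2

Write $T=B_w$ and $\zeta_n(x)=\operatorname{Re}x_n/\pi_n$. Then $\zeta_n=\zeta_0\circ T^n$. By full support, $\mu(\zeta_0>t)>0$ for every $t$.

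### Part (a)

The inclusion $X^*\subset L^2(\mu)$ is bounded, by the closed graph theorem. The functional $\pi_n\zeta_n$ has norm one, and
$$\operatorname{Cov}(\zeta_0\circ T^n,\pi_n\zeta_n)=\pi_n\operatorname{Var}(\zeta_0),\qquad\operatorname{Var}(\zeta_0)>0.$$
Thus the continuous functionals $g\mapsto\varepsilon_n^{-1}\operatorname{Cov}(\zeta_0\circ T^n,g)$ on $X^*$ have unbounded norms. The uniform boundedness principle gives the required $g$, with $f=\zeta_0$.

### Parts (b) and (c)

Let $\mathcal E=C_b^r$ in (b), and $\mathcal E=C_b^\infty$ in (c). Suppose that $(S_nf/\sqrt n)$ is tight for every $f\in\mathcal E$.

*Step 1: uniform tightness.* The continuous linear maps $f\mapsto S_nf/\sqrt n$, from the Fréchet space $\mathcal E$ to $L^0(\mu)$, are pointwise bounded. By the Banach–Steinhaus theorem they are equicontinuous. Hence there are $C$ and a finite order $r$ (the given one in (b)) such that
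$$\mu\big(|S_nf|>C\sqrt n\,\|f\|_{C_b^r}\big)<\tfrac12\qquad(n\ge1,\ f\in\mathcal E).\tag{19}$$

*Step 2: ergodicity.* Tightness gives $S_nf/n\to0$ in probability for $f\in\mathcal E$. The space $\mathcal E$ contains $\cos x^*$ and $\sin x^*$ for all $x^*\in X^*$, so it is dense in $L^1(\mu)$. Therefore $\mu$ is ergodic, and
$$Z_N:=\max_{0\le n<N}\zeta_n\to\infty\quad\text{almost surely}.$$

*Step 3: a gap between medians.* Let $t_k$ be a median of $Z_{2^k}$. Since $t_k\to\infty$ and $\sum k^{-2}<\infty$, there are infinitely many $k$ with
$$t_{k+1}-t_k\ge k^{-2}.$$
Fix such a $k$ and put $N=2^{k-1}$. By stationarity,
$$\mu(Z_{2N}\le t_k)\ge\tfrac12,\qquad \mu(Z_N\ge t_{k+1})\ge\tfrac14\,\mu(Z_{4N}\ge t_{k+1})\ge\tfrac18.\tag{20}$$

*Step 4: a smooth test function.* Put $\beta=2k^3$ and
$$R=\beta^{-1}\log\sum_{n<N}e^{\beta\zeta_n}.$$
Then $Z_N\le R\le Z_N+\frac12k^{-2}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Define
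$$f=\chi\big(k^2(R-t_k)\big).$$
Thus $f=0$ where $Z_N\le t_k$, and $f=1$ where $Z_N\ge t_{k+1}$.

For $d\ge1$, the $d$th derivative of $z\mapsto\beta^{-1}\log\sum e^{\beta z_n}$ in directions $h^1,\dots,h^d$ equals $\beta^{d-1}$ times the joint cumulant of $h^1,\dots,h^d$, for the probability weights proportional to $e^{\beta z_n}$. Its norm on $\ell^\infty_N$ is therefore at most $C_d\beta^{d-1}$, independently of $N$. The map $x\mapsto(\zeta_n(x))_{n<N}$ from $X$ to $\ell^\infty_N$ has norm at most $1/\pi_N$. Since $k^2\le\beta$, the chain rule shows that $f\in C_b^\infty$ and
$$\|f\|_{C_b^r}\le C_r(k^3/\pi_N)^r.$$

*Step 5: contradiction.* By (20), $\int f\,d\mu\ge1/8$. On the event $\{Z_{2N}\le t_k\}$ we have $f\circ T^j=0$ for all $j<N$. Hence $|S_Nf|\ge N/8$ with probability at least $1/2$. By (19),
$$\sqrt N\le C'\,(\log N)^{3r}\,\pi_N^{-r}$$
for infinitely many $N$. This is false if $\pi_N=(N+1)^{-\alpha}$ and $\alpha r<1/2$. It is false for every $r$ if $\pi_N=1/\log(N+e)$. ∎

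## 8. Proof of Corollary 3

Part 1 is Theorem 1(c) and (d) with $r=1$.

For part 2, use the half-plane model in [3, §2.4]. The operator is similar to translation by a real $c\ne0$ on a space with norm
$$\|Q\|^2=\frac1\pi\int_{\mathbb R}|Q(t)|^2\frac{dt}{1+t^2}.$$
The functions with $|Q(t)|\le C_Q/(1+t^2)$ are dense in this space. For such $Q$, put $u_k=Q(\cdot+kc)$. The function $\sum_k|u_k(t)|$ is bounded, so $\sum u_k$ converges unconditionally by dominated convergence. Moreover,
$$\|u_k\|^2\le C\int_{\mathbb R}\frac{dt}{(1+(t+kc)^2)(1+t^2)}=\frac{2\pi C}{4+k^2c^2}.$$
Thus (H) holds, and Theorem 1(b) applies with $\alpha=1$.

For part 3, suppose first that $p\le2r$. Since $\sum\pi_n^p<\infty$, Hölder's inequality gives
$$\Big\|\sum_kt_ku_k\Big\|=\Big(\sum_{n\ge0}\pi_n^p|t_{-n}|^p\Big)^{1/p}\le C\Big(\sum_{n\ge0}\pi_n^p|t_{-n}|^{2r}\Big)^{1/(2r)}.$$
So $(G_r)$ holds, and Theorem 1(c) applies. If $p>2r$, choose $\alpha$ with $1/p<\alpha<1/(2r)$ and apply Theorem 2(b). ∎

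## References

1. R. Adamczak, P. Wolff, *Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order*, Probab. Theory Related Fields 162 (2015).
2. K. Agneessens, *Frequently hypercyclic random vectors*, arXiv:2204.10091.
3. F. Bayart, *Central limit theorems in linear dynamics*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015), 1131–1158; arXiv:1304.2621.
4. F. Bayart, É. Matheron, *Dynamics of Linear Operators*, Cambridge Univ. Press, 2009.
5. F. Bayart, É. Matheron, *Mixing operators and small subsets of the circle*, arXiv:1112.1289.
6. S. G. Bobkov, *Some generalizations of Prokhorov's results on Khinchin-type inequalities for polynomials*, Theory Probab. Appl. 45 (2001).
7. S. G. Bobkov, F. Götze, C. Houdré, *On Gaussian and Bernoulli covariance representations*, Bernoulli 7 (2001).
8. H. F. Bohnenblust, E. Hille, *On the absolute convergence of Dirichlet series*, Ann. of Math. 32 (1931).
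9. L. Caffarelli, *Monotonicity properties of optimal transportation and the FKG and related inequalities*, Comm. Math. Phys. 214 (2000).
10. A. Carbery, J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001).
11. V. Devinck, *Strongly mixing operators on Hilbert spaces and speed of mixing*, Proc. London Math. Soc. 106 (2013).
12. J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge Univ. Press, 1995.
13. W. Hoeffding, H. Robbins, *The central limit theorem for dependent random variables*, Duke Math. J. 15 (1948).
14. L. Lovász, M. Simonovits, *Random walks in a convex body and an improved volume algorithm*, Random Structures Algorithms 4 (1993).
15. C. Mau, N. Privault, *Mixing rates for linear operators under infinitely divisible measures on Banach spaces*, arXiv:2511.07791.
16. M. Murillo-Arcila, A. Peris, *Strong mixing measures for linear operators and frequent hypercyclicity*, J. Math. Anal. Appl. 398 (2013), 462–465.
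17. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Lecture Notes in Math. 1206, Springer, 1986.
18. T. Praciano-Pereira, *On bounded multilinear forms on a class of $\ell^p$ spaces*, J. Math. Anal. Appl. 81 (1981).
19. W. B. Wu, *Nonlinear system theory: another look at dependence*, Proc. Natl. Acad. Sci. USA 102 (2005).
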